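\documentclass[twoside, 12pt]{amsart}
\usepackage[letterpaper,hmargin=1.25in,vmargin=1.3in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Dec}{\operatorname{Dec}}
\newcommand{\nr}{\operatorname{nr}}
\newcommand{\gGL}{\operatorname{\mathbf{GL}}}
\newcommand{\gPGL}{\operatorname{\mathbf{PGL}}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\title[Unramified cohomology and the highest root]
{Degree 3 unramified cohomology for exceptional groups via the highest root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Baek proved that the classifying space of a reductive group over an algebraically closed field has no unramified cohomology in degree $3$, away from the characteristic, if all components of its Dynkin diagram are exceptional. We give a short proof that treats all types, all isogeny classes and all primes together. The quadratic form attached to an unramified invariant satisfies one divisibility condition for each vertex of the Dynkin diagram, and in the exceptional types these conditions force the invariant to vanish.
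\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a linear algebraic group over an algebraically closed field $F$. Choose an embedding $G\subset \gGL_{n}$ and put $BG=\gGL_{n}/G$. Up to stable birational equivalence this variety, the \emph{classifying space} of $G$, is independent of the embedding. Noether's problem for $G$ is to decide whether it is stably rational.

Unramified cohomology provides obstructions. For a field extension $K/F$, write $H^{d}(K)=H^{d}(K,\Q/\Z(d-1))$. For a prime $p\neq \operatorname{char}(F)$, let $H^{d}_{\nr}(K)\{p\}$ be the group of $p$-primary classes in $H^{d}(K)$ whose residue vanishes at every discrete valuation of $K$ trivial on $F$. If $BG$ is stably rational, then $H^{d}_{\nr}(F(BG))\{p\}=0$ for $d>0$.

Suppose that $G$ is reductive, which for us includes connected. Bogomolov \cite{Bog} showed that there is no obstruction in degree $2$. In degree $3$, vanishing is due to Saltman \cite{Sal} for $\gPGL_{n}$, and to Merkurjev \cite{Mer02} and Garibaldi \cite{Gar} for simply connected groups. Merkurjev \cite{Mer16} proved it whenever $p$ is odd or the commutator subgroup of $G$ is simple. Semisimple groups of a single classical type were treated in \cite{Mer18} and \cite{BaekBCD}. The purpose of this note is to give a simpler proof of the following theorem of Baek \cite[Theorems 1.1 and 5.4]{Baek} (see Theorem \ref{mainthm}).

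\begin{theorem}\label{mainintro}
Let $G$ be a reductive group over an algebraically closed field $F$, and suppose that every component of its Dynkin diagram has type $G_{2}$, $F_{4}$, $E_{6}$, $E_{7}$ or $E_{8}$. Then $H^{3}_{\nr}(F(BG))\{p\}=0$ for every prime $p\neq\operatorname{char}(F)$. In particular, $H^{3}_{\nr}(F(BG))=0$ if $\operatorname{char}(F)=0$.
\end{theorem}

The proof in \cite{Baek} uses Garibaldi's theorem and Merkurjev's theorem on odd primes to reduce to the case where $p=2$ and $G$ is a central quotient of a power of $E_{7}$. A theorem of Petrov \cite{Petrov} then leads to groups of type $(D_{6}\times A_{1})^{n}$. Their reductive invariants are computed, realized by trace forms of algebras with involution, and shown to ramify by means of \cite{Mer18}.

We use none of these results, and we do not describe any torsor or compute any residue. Our starting point, as in \cite{Baek}, is the general fact that a degree $3$ cohomological invariant of a reductive group is represented by a Weyl-invariant integral quadratic form $q$ on the cocharacter lattice \cite{LM}. Let $\theta$ be the highest root of a component of the root system, and write its coroot in terms of the simple coroots as $\theta^{\vee}=\sum m_{j}\alpha_{j}^{\vee}$. The proof has two steps.
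\begin{enumerate}
\item If the invariant is unramified, then every $m_{j}$ divides $q(\theta^{\vee})$. This holds for all reductive groups (Proposition \ref{divisibility}).
\item In the exceptional types, every common multiple of the $m_{j}$ is the value at $\theta^{\vee}$ of a form that represents the zero invariant and vanishes on the other components (Lemma \ref{orbits}).
\end{enumerate}
After subtracting such forms, $q$ vanishes on all coroots, and the invariant is zero.

Several ingredients are known. The idea of extending an unramified invariant to a larger reductive group is Merkurjev's \cite[\S10]{Mer16}. Lemma \ref{extension} is a version of one direction of the resulting criterion of Laackman and Merkurjev \cite[Proposition 7.1]{LM}, and we include its proof. Applied to $G$ itself, that criterion is not strong enough \cite[\S3]{Baek}. Our point is that it becomes strong enough when applied to the Borel--de Siebenthal subgroups \cite{BdS} of $G$. Restriction to subgroups is also used in \cite{Gar} and \cite{Baek}. The numbers in Lemma \ref{orbits} are the classical Dynkin indices, and it is known that they do not depend on the isogeny class in these types; see \cite{GMS}, \cite[\S4b]{MerJEMS} and \cite[Lemma 11.1]{BDZ}. We recompute what we need. Step (1) was suggested by the work of Borel, Friedman and Morgan \cite{BFM}, where the $m_{j}$ govern the Chern--Simons invariants of commuting triples; compare also Gille's study of residues of the Rost invariant \cite{Gille}.

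Section \ref{prelim} states the general facts that we quote. Step (1) is carried out in Section \ref{divsection}. Section \ref{finalsection} contains step (2) and the proof of the theorem.

\section{Preliminaries on cohomological invariants}\label{prelim}

From now on we fix the algebraically closed field $F$ and a prime $p\neq\operatorname{char}(F)$. In this section $G$ is an arbitrary reductive group over $F$.

\subsection{Unramified invariants}
Let $\Inv^{3}(G)$ be the group of natural transformations $H^{1}(-,G)\to H^{3}(-)$ of functors on field extensions of $F$. Let $\Inv^{3}_{\nr}(G)\{p\}$ be the subgroup of those whose values over each $K/F$ lie in $H^{3}_{\nr}(K)\{p\}$. By \cite[Proposition 4.1]{Mer16}, evaluation at the generic fiber of $\gGL_{n}\to BG$ is an isomorphism
\begin{equation}\label{generic}
\Inv^{3}_{\nr}(G)\{p\}\simeq H^{3}_{\nr}(F(BG))\{p\}.
\end{equation}
We also need the stable invariance of unramified cohomology \cite[Proposition 1.2]{CTO}: for a function field $K/F$, the natural map is an isomorphism
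\begin{equation}\label{stable}
H^{3}_{\nr}(K)\{p\}\simeq H^{3}_{\nr}(K(t))\{p\}.
\end{equation}

\subsection{Invariant quadratic forms}
Let $T$ be a maximal torus of $G$, with character lattice $T^{*}$ and cocharacter lattice $T_{*}$. Let $\Phi\subset T^{*}$ be the root system and $W$ the Weyl group. The group $Q(G)=S^{2}(T^{*})^{W}$ consists of the $W$-invariant quadratic forms $q\colon T_{*}\to\Z$. The polar form $b_{q}(x,y)=q(x+y)-q(x)-q(y)$ of such a form satisfies
\begin{equation}\label{reflection}
b_{q}(y,\beta^{\vee})=\beta(y)\,q(\beta^{\vee})\qquad (y\in T_{*},\ \beta\in\Phi).
\end{equation}
Indeed, applying the reflection $s_{\beta}$ to both arguments gives
\[
b_{q}(y,\beta^{\vee})=b_{q}\big(y-\beta(y)\beta^{\vee},-\beta^{\vee}\big)=-b_{q}(y,\beta^{\vee})+2\beta(y)\,q(\beta^{\vee}).
\]

The subgroup $\Dec(G)\subset Q(G)$ of \emph{decomposable} forms is generated by the products $\chi\chi'$ with $\chi,\chi'\in (T^{*})^{W}$ and by the forms
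\[
c_{2}(W\lambda)=\sum_{i<j}\lambda_{i}\lambda_{j},\qquad\text{where } W\lambda=\{\lambda_{1},\dots,\lambda_{s}\} \text{ is a $W$-orbit in } T^{*}.
\]
Since $F$ is algebraically closed, the main theorem of \cite{LM} (see \cite[Theorem 3.9]{MerJEMS} for semisimple groups) is an isomorphism
\begin{equation}\label{LMiso}
\Inv^{3}(G)\simeq Q(G)/\Dec(G).
\end{equation}
It is functorial: if $H\subset G$ is a reductive subgroup with a maximal torus contained in $T$, then restriction of invariants corresponds to restriction of quadratic forms. (The isomorphism is induced by maps from the \'etale motivic cohomology group $H^{4}(BG,\Z(2))$ to $\Inv^{3}(G)$ and to $Q(G)$, and both maps commute with pull-back.)

We write $Q_{\nr}(G)$ for the inverse image of $\Inv^{3}_{\nr}(G)\{p\}$ in $Q(G)$. For $H\subset G$ as above, restriction sends $Q_{\nr}(G)$ to $Q_{\nr}(H)$.

\section{A divisibility condition for unramified invariants}\label{divsection}

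In this section there is no assumption on the Dynkin type. We first prove an integrality property of the forms in $Q_{\nr}(H)$ for any reductive group $H$, and then apply it to subgroups of maximal rank.

\begin{lemma}\label{extension}
Let $H$ be a reductive group with maximal torus $T$ and root system $\Psi$, and let $q\in Q_{\nr}(H)$. For every homomorphism $\omega\colon\Z\Psi\to\Z$ there is a homomorphism $\ell\colon T_{*}\to\Z$ such that
\[
\ell(\beta^{\vee})=\omega(\beta)\,q(\beta^{\vee})\quad\text{for all }\beta\in\Psi.
\]
\end{lemma}

\begin{proof}
The root lattice $\Z\Psi$ is the character lattice of the image of $T$ in the adjoint group of $H$. So $\omega$ is a cocharacter of that image, and it defines an action of $\gm$ on $H$ by conjugation. The group $H'=H\rtimes\gm$ is reductive, with maximal torus $T'=T\times\gm$ and cocharacter lattice $T'_{*}=T_{*}\oplus\Z e$. It has the same coroots and the same Weyl group $W$ as $H$. Its roots are the extensions $\beta'$ of the roots $\beta\in\Psi$ given by $\beta'(e)=\omega(\beta)$.

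Embed $H'$ in some $\gGL_{n}$. Then $\gGL_{n}/H\to\gGL_{n}/H'$ is a $\gm$-torsor, so $F(BH)=F(BH')(t)$ by Hilbert's Theorem 90. Over this field, the generic $H$-torsor induces the generic $H'$-torsor. By (\ref{generic}) and (\ref{stable}), every element of $\Inv^{3}_{\nr}(H)\{p\}$ is therefore the restriction of an invariant of $H'$. By (\ref{LMiso}), some $q'\in Q(H')$ restricts to $q$ modulo $\Dec(H)$.

The restriction $T'^{*}\to T^{*}$ is surjective. It is injective on the root lattice of $H'$, hence on each $W$-orbit, since two elements of an orbit differ by an element of the root lattice. Thus every $W$-orbit in $T^{*}$, and in particular every fixed character, is the bijective image of a $W$-orbit in $T'^{*}$. It follows that $\Dec(H')\to\Dec(H)$ is surjective, so we may choose $q'$ with $q'|_{T_{*}}=q$.

Put $\ell(y)=b_{q'}(e,y)$. Formula (\ref{reflection}) for $H'$ gives $\ell(\beta^{\vee})=\beta'(e)\,q'(\beta^{\vee})=\omega(\beta)\,q(\beta^{\vee})$.
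\end{proof}

\begin{proposition}\label{divisibility}
Let $G$ be a reductive group. Let $\alpha_{1},\dots,\alpha_{r}$ be the simple roots of an irreducible component of its root system $\Phi$, let $\theta$ be the highest root of that component, and write $\theta^{\vee}=\sum_{j}m_{j}\alpha_{j}^{\vee}$. If $q\in Q_{\nr}(G)$, then $m_{i}$ divides $q(\theta^{\vee})$ for every $i$.
\end{proposition}

\begin{proof}
Fix $i$. The roots $\theta$ and $\alpha_{j}$ ($j\neq i$) are linearly independent, because $\alpha_{i}$ occurs in $\theta$. Let $L$ be the lattice with this basis. Then $\Psi=\Phi\cap L$ is a closed subsystem of $\Phi$, and $\Z\Psi=L$. The torus $T$ and the root subgroups $U_{\beta}$ ($\beta\in\Psi$) generate a reductive subgroup $H\subset G$ with root system $\Psi$ \cite[Theorem 13.6]{MT}, and $q\in Q_{\nr}(H)$.

Apply Lemma \ref{extension} with $\omega(\theta)=1$ and $\omega(\alpha_{j})=0$ for $j\neq i$. We obtain $\ell\colon T_{*}\to\Z$ with $\ell(\theta^{\vee})=q(\theta^{\vee})$ and $\ell(\alpha_{j}^{\vee})=0$ for $j\neq i$. Hence
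\[
q(\theta^{\vee})=\ell\Big(\sum_{j}m_{j}\alpha_{j}^{\vee}\Big)=m_{i}\,\ell(\alpha_{i}^{\vee})\in m_{i}\Z.\qedhere
\]
\end{proof}

\section{Unramified invariants for exceptional groups}\label{finalsection}

The hypothesis on the Dynkin type enters only through the next lemma. It uses characters in the root lattice alone, so the center of $G$ plays no role.

\begin{lemma}\label{orbits}
In the notation of Proposition \ref{divisibility}, suppose that the component has type $G_{2}$, $F_{4}$, $E_{6}$, $E_{7}$ or $E_{8}$, and let $N=\operatorname{lcm}(m_{1},\dots,m_{r})$. Then there is a form in $\Dec(G)$ that takes the value $N$ at $\theta^{\vee}$ and vanishes on the coroots of all other components.
\end{lemma}

\begin{proof}
Give the real span $V$ of the component the $W$-invariant inner product with $(\theta,\theta)=2$. Let $\lambda\in V$ lie in the root lattice, so that $\lambda\in T^{*}$. The elements of $W\lambda$ sum to zero, because $V^{W}=0$. Hence
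\[
q_{\lambda}:=\tfrac{1}{2}\sum_{\mu\in W\lambda}\mu^{2}=-c_{2}(W\lambda)\in\Dec(G).
\]
This form vanishes on the coroots of the other components. Since $W$ acts irreducibly on $V$, there is a constant $c$ with $\sum_{\mu\in W\lambda}(\mu,x)^{2}=c\,(x,x)$ for all $x\in V$. Summing over an orthonormal basis gives $rc=|W\lambda|\,(\lambda,\lambda)$. As $\mu(\theta^{\vee})=(\mu,\theta)$, taking $x=\theta$ gives
\[
q_{\lambda}(\theta^{\vee})=c=\frac{|W\lambda|\,(\lambda,\lambda)}{r}.
\]
We now read off the following values from \cite[Plates V--IX]{Bou}. Here $\varpi_{1}$ and $\varpi_{7}$ are minuscule weights of $E_{6}$ and $E_{7}$, of orders $3$ and $2$ modulo the root lattice.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c||c|c|c|c}
\text{type} & m_{1},\dots,m_{r} & N & \lambda & |W\lambda| & (\lambda,\lambda) & q_{\lambda}(\theta^{\vee})\\ \hline
G_{2} & 1,2 & 2 & \text{short root} & 6 & 2/3 & 2\\ \hline
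F_{4} & 2,3,2,1 & 6 & \text{short root} & 24 & 1 & 6\\ \hline
E_{6} & 1,2,2,3,2,1 & 6 & \theta & 72 & 2 & 24\\
 & & & 3\varpi_{1} & 27 & 12 & 54\\ \hline
E_{7} & 2,2,3,4,3,2,1 & 12 & \theta & 126 & 2 & 36\\
 & & & 2\varpi_{7} & 56 & 6 & 48\\ \hline
E_{8} & 2,3,4,6,5,4,3,2 & 60 & \theta & 240 & 2 & 60
\end{array}
\]
In each type, $N$ is the greatest common divisor of the entries in the last column. So an integral combination of the forms $q_{\lambda}$ has the required properties.
\end{proof}

By (\ref{generic}), the following statement is equivalent to Theorem \ref{mainintro}.

\begin{theorem}\label{mainthm}
Let $G$ be a reductive group over an algebraically closed field $F$, all of whose Dynkin components have type $G_{2}$, $F_{4}$, $E_{6}$, $E_{7}$ or $E_{8}$. Then $\Inv^{3}_{\nr}(G)\{p\}=0$ for every prime $p\neq\operatorname{char}(F)$.
\end{theorem}

\begin{proof}
Let $q\in Q_{\nr}(G)$. By (\ref{LMiso}), we must show that $q\in\Dec(G)$. By Proposition \ref{divisibility} and Lemma \ref{orbits}, we may subtract a decomposable form from $q$ and assume that $q(\theta^{\vee})=0$ for the highest root $\theta$ of every component.

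On the span of the coroots of one component, a $W$-invariant quadratic form is a scalar multiple of a positive definite one. Hence $q$ vanishes on all coroots. By (\ref{reflection}), the sublattice $M=T_{*}\cap\Q\Phi^{\vee}$ lies in the radical of $b_{q}$, so $q$ descends to an integral quadratic form on the lattice $T_{*}/M$. Therefore $q$ is a sum of products $\chi\chi'$ of characters that vanish on $M$. Such characters are fixed by $W$, and so $q\in\Dec(G)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BaekBCD}
S.~Baek, \emph{Degree three invariants for semisimple groups of types $B$, $C$, and $D$}, Adv. Math. \textbf{351} (2019), 195--235.

\bibitem{Baek}
S.~Baek, \emph{Degree 3 unramified cohomology of classifying spaces for exceptional groups}, arXiv:1906.02087 (2019).

\bibitem{BDZ}
S.~Baek, R.~Devyatov, and K.~Zainoulline, \emph{The $K$-theory of versal flags and cohomological invariants of degree $3$}, Doc. Math. \textbf{22} (2017), 1117--1148.

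\bibitem{Bog}
F.~A.~Bogomolov, \emph{The Brauer group of quotient spaces of linear representations}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{51} (1987), no.~3, 485--516.

\bibitem{BFM}
A.~Borel, R.~Friedman, and J.~W.~Morgan, \emph{Almost commuting elements in compact Lie groups}, Mem. Amer. Math. Soc. \textbf{157} (2002), no.~747.

\bibitem{BdS}
A.~Borel and J.~de Siebenthal, \emph{Les sous-groupes ferm\'es de rang maximum des groupes de Lie clos}, Comment. Math. Helv. \textbf{23} (1949), 200--221.

\bibitem{Bou}
N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer-Verlag, Berlin, 2002.

\bibitem{CTO}
J.-L.~Colliot-Th\'el\`ene and M.~Ojanguren, \emph{Vari\'et\'es unirationnelles non rationnelles: au-del\`a de l'exemple d'Artin et Mumford}, Invent. Math. \textbf{97} (1989), 141--158.

\bibitem{Gar}
S.~Garibaldi, \emph{Unramified cohomology of classifying varieties for exceptional simply connected groups}, Trans. Amer. Math. Soc. \textbf{358} (2006), no.~1, 359--371.

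\bibitem{GMS}
S.~Garibaldi, A.~Merkurjev, and J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, University Lecture Series \textbf{28}, Amer. Math. Soc., Providence, RI, 2003.

\bibitem{Gille}
P.~Gille, \emph{Invariants cohomologiques de Rost en caract\'eristique positive}, $K$-Theory \textbf{21} (2000), 57--100.

\bibitem{LM}
D.~Laackman and A.~Merkurjev, \emph{Degree three cohomological invariants of reductive groups}, Comment. Math. Helv. \textbf{91} (2016), no.~3, 493--518.

\bibitem{MT}
G.~Malle and D.~Testerman, \emph{Linear algebraic groups and finite groups of Lie type}, Cambridge Studies in Advanced Mathematics \textbf{133}, Cambridge Univ. Press, 2011.

\bibitem{Mer02}
A.~Merkurjev, \emph{Unramified cohomology of classifying varieties for classical simply connected groups}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{35} (2002), no.~3, 445--476.

\bibitem{MerJEMS}
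A.~Merkurjev, \emph{Degree three cohomological invariants of semisimple groups}, J. Eur. Math. Soc. \textbf{18} (2016), 657--680.

\bibitem{Mer16}
A.~Merkurjev, \emph{Unramified degree three invariants of reductive groups}, Adv. Math. \textbf{293} (2016), 697--719.

\bibitem{Mer18}
A.~Merkurjev, \emph{Unramified degree three invariants for reductive groups of type $A$}, J. Algebra \textbf{502} (2018), 49--60.

\bibitem{Petrov}
V.~Petrov, \emph{A rational construction of Lie algebras of type $E_7$}, J. Algebra \textbf{481} (2017), 348--361.

\bibitem{Sal}
D.~J.~Saltman, \emph{$H^3$ and generic matrices}, J. Algebra \textbf{195} (1997), no.~2, 387--422.

\end{thebibliography}
\end{document}
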